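\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\mbar}{\mathbb{M}^{n+1}_c}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The condition $L_kx=Ax+b$ in non-flat space forms]
{Classification of the hypersurfaces in non-flat space forms satisfying $L_kx=Ax+b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

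\begin{abstract}
We classify the hypersurfaces $M^n$, $n\geq2$, of the sphere and of the hyperbolic space whose position vector satisfies $L_kx=Ax+b$, where $L_k$ is the linearized operator of the $(k+1)$-th mean curvature. No assumption is made on the matrix $A$, on the vector $b$ or on the mean curvatures. They are the hypersurfaces with $H_{k+1}=0$ and $H_k$ constant, the totally umbilical ones, and the open pieces of standard Riemannian products. Earlier classifications required $H_k$ to be constant, or a hypothesis that implies it. We obtain the corresponding result in non-flat space forms of every signature, and for every non-trivial linear combination of $L_0,\ldots,L_{n-1}$ with constant coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Extending a line of work that began with Takahashi's theorem \cite{Ta}, Al\'{\i}as and G\"urb\"uz \cite{AG} determined all the Euclidean hypersurfaces whose position vector satisfies $L_kx=Ax+b$. Here $L_k$ is the linearized operator of the $(k+1)$-th mean curvature $H_{k+1}$, $A$ is a constant matrix and $b$ is a constant vector. The same question in the sphere $\Sp^{n+1}\subset\R^{n+2}$ and in the hyperbolic space $\Hy^{n+1}\subset\R^{n+2}_1$ was taken up by Al\'{\i}as and Kashani \cite{AK}. They solved it when $A$ is self-adjoint and $b=0$, which forces $H_k$ to be constant, and also when $A$ is self-adjoint, $b\neq0$ and $H_k$ is assumed constant. Yang and Liu \cite{YL} treated the case where $b=0$ and $H_k$ is constant. Lucas and Ram\'{\i}rez-Ospina carried the results of \cite{AK} over to Lorentzian space forms \cite{LR1}. Later they gave a classification for arbitrary $A$, $b$ and signature, still with $H_k$ constant \cite{LR2}. For Riemannian space forms, the outcome of these works can be summarized as follows.

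\begin{theorem}[\cite{AK,YL,LR2}]
\label{known}
Suppose that a hypersurface of $\Sp^{n+1}$ or $\Hy^{n+1}$ satisfies $L_kx=Ax+b$ and has constant $H_k$. Then either $H_{k+1}=0$, or the hypersurface is totally umbilical, or it is an open piece of a standard Riemannian product.
\end{theorem}

For $k=0$ the hypothesis on $H_k$ is empty, and the classification is due to Al\'{\i}as, Ferr\'andez and Lucas \cite{AFL}. For $k\geq1$ the problem without that hypothesis has, to our knowledge, remained open, even for self-adjoint $A$. We solve it here. Throughout the paper hypersurfaces are smooth, connected, oriented by a unit normal field, and of dimension $n\geq2$.

\begin{theorem}
\label{th1}
Let $x$ be an immersion of $M^n$ into $\Sp^{n+1}\subset\R^{n+2}$ or $\Hy^{n+1}\subset\R^{n+2}_1$, and let $0\leq k\leq n-1$. There exist $A\in\R^{(n+2)\times(n+2)}$ and $b\in\R^{n+2}$ with $L_kx=Ax+b$ if and only if one of the following holds:
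\begin{enumerate}
\item $H_{k+1}=0$ and $H_k$ is constant;
\item $M$ is totally umbilical;
\item $M$ is an open piece of $\Sp^m(\sqrt{1-r^2})\times\Sp^{n-m}(r)\subset\Sp^{n+1}$, $0<r<1$, or of $\Hy^m(-\sqrt{1+r^2})\times\Sp^{n-m}(r)\subset\Hy^{n+1}$, $r>0$, where $1\leq m\leq n-1$.
\end{enumerate}
\end{theorem}

For compact hypersurfaces this gives a characterization of geodesic spheres.

\begin{corollary}
\label{co1}
A compact hypersurface of $\Hy^{n+1}$, or of an open hemisphere of $\Sp^{n+1}$, satisfies $L_kx=Ax+b$ for some $A$ and $b$ if and only if it is a geodesic sphere.
\end{corollary}

For surfaces and the operator $L_1=\Box$ of Cheng and Yau \cite{CY}, the first family in Theorem~\ref{th1} is contained in the second.

\begin{corollary}
\label{co2}
A surface of $\Sp^3$ or $\Hy^3$ satisfies $\Box x=Ax+b$ for some $A$ and $b$ if and only if it is totally umbilical or an open piece of a standard Riemannian product.
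\end{corollary}

\begin{remark}
The pair $(A,b)$ is not unique when $M$ lies in an affine hyperplane. In fact, every totally umbilical hypersurface satisfies $L_kx=Ax$ with a self-adjoint $A$ (Example~\ref{ex2}). These hypersurfaces must therefore be added to the list in \cite[Theorem 1.2]{AK}, and geodesic spheres are exceptions to the non-existence statement in \cite[Corollary 1.3]{AK}.
\end{remark}

Theorem~\ref{th1} will be deduced from a more general result. Let $\R^{n+2}_q$ be the pseudo-Euclidean space of any index $q$, and put
\[
\mbar=\{x\in\R^{n+2}_q:\g xx=c\},\qquad c=\pm1 .
\]
We denote by $s_j$ the $j$-th elementary symmetric function of the (possibly complex) principal curvatures.

\begin{theorem}
\label{th2}
Let $x:M^n\to\mbar$ be a hypersurface with non-degenerate induced metric. Let $\cL=a_0L_0+\cdots+a_kL_k$, where $0\leq k\leq n-1$ and the $a_j$ are real constants with $a_k\neq0$. There exist $A\in\R^{(n+2)\times(n+2)}$ and $b\in\R^{n+2}$ with $\cL x=Ax+b$ if and only if one of the following holds:
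\begin{enumerate}
\item $\sum_j(j+1)a_js_{j+1}=0$ and $\sum_j(n-j)a_js_j$ is constant;
\item $M$ is totally umbilical;
\item $M$ is an open piece of a quadric $\{x\in\mbar:\g{Rx}{x}=0\}$, where $R$ is self-adjoint and $R^2=\tau R\pm I$ for some $\tau\in\R$.
\end{enumerate}
In all three cases one can take $A$ self-adjoint and $b=0$. This choice is forced unless {\rm(1)} or {\rm(2)} holds.
\end{theorem}

With $\cL=L_k$, this shows that the hypothesis on $H_k$ in \cite{LR2} is superfluous in every signature. Other choices of $\cL$ include $\Box+a\Delta$ and, for a Riemannian space form with $n\geq3$, the operator $L_2+\binom{n-1}{2}c\Delta$ defined by the Einstein tensor of $M$.

As in \cite{AFL,AG,AK}, we start by differentiating the equation once, and we use the fact that a tangent eigenvector of $A$ has a constant eigenvalue. The new ingredient is the study of all the eigenvalues of the tangential part of $A$. Each of them can vary only along its own generalized eigenspace. This behaviour is familiar from confocal coordinates and from the theory of Nijenhuis operators (compare \cite[Section 2]{BKM}); we prove directly what we need. It reduces the problem to a differential equation for algebraic functions of one variable, which we rule out by comparing degrees at infinity. The proofs do not rely on Theorem~\ref{known}.

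\section{Preliminaries}

Let $x:M^n\to\mbar\subset\R^{n+2}_q$ be a non-degenerate hypersurface with unit normal $N$, and put $\eps=\g NN=\pm1$. We write $D$ and $\nabla$ for the Levi-Civita connections of $\R^{n+2}_q$ and $M$, and $S$ for the shape operator. For tangent fields $X,Y$,
\begin{equation}
\label{GW}
D_XY=\nabla_XY+\eps\g{SX}{Y}N-c\g XY x,\qquad D_XN=-SX .
\end{equation}
The operator $S$ is self-adjoint and satisfies the Codazzi equation $(\nabla_XS)Y=(\nabla_YS)X$. It need not be diagonalizable. If $\kappa=(\kappa_1,\ldots,\kappa_n)$ lists its complex eigenvalues with multiplicity, then $s_j=\sigma_j(\kappa)=\binom njH_j$, where $\sigma_j$ is the $j$-th elementary symmetric polynomial and $\sigma_0=1$. The Newton transformations and their associated operators are
\[
P_0=I,\qquad P_j=s_jI-SP_{j-1},\qquad L_ju=\tr(P_j\nabla^2u).
\]
Other sign conventions for $H_j$ and $P_j$ are used in the indefinite case, but they do not affect our statements. We have (see \cite{Re})
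\[
\tr P_j=(n-j)s_j,\qquad \tr(SP_j)=(j+1)s_{j+1}.
\]
Being polynomial identities in the entries of $S$, these hold whether or not $S$ is diagonalizable.

For a constant vector $a$, \eqref{GW} gives
\begin{equation}
\label{hess}
\nabla\g ax=a^\top,\qquad \nabla^2\g ax=\eps\g aN S-c\g axI,
\end{equation}
where $a^\top$ is the component of $a$ tangent to $M$. Fix from now on $\cL=\sum_{j=0}^ka_jL_j$ as in Theorem~\ref{th2}. Then
\begin{equation}
\label{Lx}
\cL x=fN+gx,\qquad f=F(\kappa),\quad g=G(\kappa),
\end{equation}
where $F$ and $G$ are the polynomials
\[
F=\eps\sum_{j=0}^k(j+1)a_j\sigma_{j+1},\qquad G=-c\sum_{j=0}^k(n-j)a_j\sigma_j .
\]

We shall use two kinds of formal series. First, let $X$ be a smooth complex vector field defined near $p\in M$. By the Leibniz rule, the map
\[
u\longmapsto\sum_{j\geq0}(X^ju)(p)\,\frac{t^j}{j!}
\]
is a homomorphism of $\C$-algebras from the germs at $p$ of smooth complex functions to $\C[[t]]$, and it turns $X$ into $d/dt$. We call the image of $u$ its \emph{Taylor series along $X$}. No convergence is involved.

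Second, let $K_0$ be an algebraically closed field of characteristic zero. A \emph{Puiseux series in $u$} (at infinity) is a formal sum $y=\sum_r y_ru^r$, with $y_r\in K_0$, whose exponents are rational, have a common denominator and are bounded above. The largest exponent that occurs is $\deg y$, and $\deg0=-\infty$. By the Newton--Puiseux theorem \cite[Chapter IV]{Wa}, these series form an algebraically closed field. Hence every finite extension $K$ of $K_0(u)$ embeds in this field over $K_0(u)$. A derivation extends uniquely to an algebraic extension, so the embedding turns the derivation $d/du$ of $K$ into termwise differentiation. For $y\neq0$ we have
\begin{equation}
\label{logder}
\frac uy\,\frac{dy}{du}=\deg y+(\text{terms of negative degree}).
\end{equation}
In particular this applies to rational functions. If $\kappa_1,\ldots,\kappa_n$ are Puiseux series, the following facts are immediate from the form of $F$ and $G$.
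\begin{itemize}
\item[(P1)] If $\deg\kappa_i\leq0$ for all $i$, then $\deg F(\kappa)\leq0$.
\item[(P2)] Suppose that all the $\kappa_i$ have the same degree $h>0$, and let $y=(y_1,\ldots,y_n)$ be their leading coefficients. Then $\deg F(\kappa)\leq(k+1)h$, with equality if and only if $\sigma_{k+1}(y)\neq0$. Likewise $\deg G(\kappa)\leq kh$, with equality if and only if $\sigma_k(y)\neq0$.
\end{itemize}

\section{Examples}
\label{examples}

\begin{example}
\label{ex1}
Condition (1) of Theorem~\ref{th2} says that $f=0$ and $g$ is constant. By \eqref{Lx}, it implies $\cL x=Ax$ with $A=gI$.
\end{example}

\begin{example}[Totally umbilical hypersurfaces]
\label{ex2}
Let $S=\kappa_0I$. Since $n\geq2$, the Codazzi equation shows that $\kappa_0$ is constant. Hence $f$, $g$ and the vector $a=N+\kappa_0x$ are constant, and
\[
\cL x=(g-f\kappa_0)x+fa .
\]
If $\kappa_0=0$, then $f=0$ and we are in Example~\ref{ex1}. If $\kappa_0\neq0$, then $\g ax=c\kappa_0$ allows us to write $\cL x=Ax$ with the self-adjoint map
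\[
Av=(g-f\kappa_0)v+\frac{cf}{\kappa_0}\g av a .
\]
\end{example}

\begin{example}[Quadrics and standard products; compare \cite{AFL,LR2}]
\label{ex3}
Let $R$ be self-adjoint with $R^2=\tau R+\eta I$, $\eta=\pm1$, and suppose that $\{x\in\mbar:\g{Rx}x=0\}$ is not empty. On this set $\g{Rx}{Rx}=c\eta$. It is therefore a non-degenerate hypersurface, with unit normal $N=Rx$ and $\eps=c\eta$, and $S$ is the restriction of $-R$ to the tangent space. The plane spanned by $x$ and $N$ is invariant under $R$, and there $R$ has characteristic polynomial $t^2-\tau t-\eta$. It follows that the characteristic polynomial of $S$ is the same at all points. So $f$ and $g$ are constant, and $\cL x=(fR+gI)x$.

The standard products in Theorem~\ref{th1} are of this kind. One takes $R=-cr/\sqrt{1-cr^2}$ on the first $m+1$ coordinates and $R=\sqrt{1-cr^2}/r$ on the remaining ones.
\end{example}

\section{Structure equations and auxiliary results}

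In this section we assume that $\cL x=Ax+b$, that is,
\begin{equation}
\label{main}
Ax+b=fN+gx .
\end{equation}
Our goal is to show that $f$ and $g$ are locally constant where $f\neq0$. Differentiating \eqref{main}, we get
\begin{equation}
\label{AX}
AX=TX+X(f)N+X(g)x,\qquad\text{where } T=gI-fS .
\end{equation}
Let $B=A-A^*$, where $A^*$ is the adjoint of $A$ in $\R^{n+2}_q$. Since $T$ is self-adjoint, $\g{BX}Y=0$ for tangent $X,Y$. The remaining components of $B$ are
\[
U=\eps(BN)^\top,\qquad W=-c(Bx)^\top,\qquad \gamma=-c\eps\g{BN}x .
\]
We differentiate $\g UY=\eps\g{BN}Y$, $\g WY=-c\g{Bx}Y$ and $\gamma$ by means of \eqref{GW}. As $B$ is skew-adjoint, the result is
\begin{equation}
\label{UW}
\nabla_XU=\gamma X,\qquad \nabla_XW=-\gamma SX,\qquad \nabla\gamma=\eps SW-cU .
\end{equation}

By \eqref{AX}, for tangent $Z$ we have $\eps\g{AZ}N=Z(f)$ and $c\g{AZ}x=Z(g)$. Hence
\[
\eps(AN)^\top=\nabla f+U,\qquad -c(Ax)^\top=W-\nabla g .
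\]
Differentiating $\g{TY}Z=\g{AY}Z$ along $X$, we now obtain
\begin{equation}
\label{dT}
\begin{split}
(\nabla_XT)Y={}&\g{SX}Y(\nabla f+U)+\g XY(W-\nabla g)\\
&+Y(f)SX-Y(g)X .
\end{split}
\end{equation}
The operator $\nabla_XT$ is self-adjoint, and so is the part of \eqref{dT} that involves $f$ and $g$. Therefore
\begin{equation}
\label{wedge}
SX\wedge U+X\wedge W=0\qquad\text{for all tangent } X .
\end{equation}
If $U$ vanishes on a non-empty open set, then $\gamma$ and $W$ vanish there by \eqref{UW} and \eqref{wedge}, and so $B=0$. In other words,
\begin{equation}
\label{dense}
\text{either $A$ is self-adjoint, or $U\neq0$ on a dense open set.}
\end{equation}

Let $\Omega$ be the set of points at which $f\neq0$ and near which the number of distinct complex eigenvalues of $T$ is constant. This number is lower semicontinuous and bounded, so $\Omega$ is open and dense in $\{f\neq0\}$. Near a point of $\Omega$, the distinct eigenvalues $\lambda_i$ of $T$ are smooth complex functions with constant multiplicities $m_i$. Their generalized eigenspaces $E_i$ are smooth subbundles of the complexified tangent bundle. They are mutually orthogonal for the complex bilinear extension of the metric, which is thus non-degenerate on each of them. Let $\pi_i$ be the projection onto $E_i$. The eigenvalue of $S$ on $E_i$ is $(g-\lambda_i)/f$.

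\begin{lemma}
\label{eig}
Put $V=2S\nabla f-2\nabla g+SU+W$. On $\Omega$ we have
\[
m_i\nabla\lambda_i=\pi_iV\qquad\text{and}\qquad T\nabla\lambda_i=\lambda_i\nabla\lambda_i .
\]
In particular, $X(\lambda_j)=0$ whenever $X\in E_i$ and $j\neq i$.
\end{lemma}

\begin{proof}
If $t$ is not an eigenvalue of $T$, then $\Gamma=(tI-T)^{-1}$ is self-adjoint and commutes with $S$. Thus \eqref{dT} gives $\tr(\Gamma\nabla_XT)=\g{\Gamma V}X$. Taking the logarithmic derivative of $\det(tI-T)=\prod_i(t-\lambda_i)^{m_i}$, we find
\[
\sum_i\frac{m_i\nabla\lambda_i}{t-\lambda_i}=\Gamma V=\sum_i\sum_{j\geq0}\frac{(T-\lambda_iI)^j\pi_iV}{(t-\lambda_i)^{j+1}} .
\]
Compare the coefficients of the simple and of the double poles.
\end{proof}

The next lemma is purely algebraic.

\begin{lemma}
\label{alg}
Let $K_0\subset K$ be fields containing $\C$. Let $\ell_1,\ldots,\ell_n\in K_0$ and $f,g\in K$, with $f\neq0$, and put $\kappa_i=(g-\ell_i)/f$. If $f=F(\kappa)$ and $g=G(\kappa)$, then $f$ and $g$ are algebraic over $K_0$.
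\end{lemma}

\begin{proof}
Multiplied by $f^{k+1}$, the equation $f=F(\kappa)$ becomes a monic equation of degree $k+2$ for $f$ with coefficients in $K_0[g]$. So it is enough to prove that $g$ is algebraic over $K_0$. If it is not, regard $f$ as a Puiseux series in $u=g$ over the algebraic closure of $K_0$. All the $\kappa_i$ then have the same leading term, of degree $h=1-\deg f$. If $h\leq0$, then $\deg f\geq1$, contrary to (P1). If $h>0$, then (P2) gives
\[
\deg f=(k+1)h>kh=\deg g=1,
\]
so that $h<0$. Both cases are impossible.
\end{proof}

\begin{corollary}
\label{kill}
Let $X$ be a complex vector field on an open subset of $\Omega$ such that $X(\lambda_i)=0$ for all $i$. Then $X(f)=X(g)=0$.
\end{corollary}

\begin{proof}
At any point, the Taylor series of the $\lambda_i$ along $X$ are constant. By Lemma~\ref{alg}, with $K_0=\C$ and $K=\C((t))$, so are those of $f$ and $g$.
\end{proof}

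\subsection{The case where $A$ is self-adjoint}

We first exclude the differential equation to which this case leads. A dot denotes $d/dt$.

\begin{lemma}
\label{ode}
Let $1\leq m\leq n$ and $\ell_{m+1},\ldots,\ell_n\in\C$. There are no $f,g,\lambda\in\C[[t]]$, with $f\neq0$ and $\dot\lambda=1$, for which the quantities
\[
\mu=g-\lambda,\qquad \kappa_1=\cdots=\kappa_m=\frac\mu f,\qquad \kappa_i=\frac{g-\ell_i}f\quad(i>m)
\]
satisfy $f=F(\kappa)$, $g=G(\kappa)$ and
\begin{equation}
\label{odeeq}
m\dot\mu+2\mu\,\frac{\dot f}f=(m+2)\dot g .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such series exist. By Lemma~\ref{alg}, $K=\C(\lambda,f,g)$ is a finite extension of $\C(\lambda)$, and hence it is stable under $d/dt$. If $u\in K$ is not constant, then $K$ is also a finite extension of $\C(u)$. We may then regard the elements of $K$ as Puiseux series in $u$ and, dividing by $\dot u$, read the dots in \eqref{odeeq} as $d/du$.

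Assume first that $g$ is constant. Then $\dot\mu=-1$, and \eqref{odeeq} shows that $f$ is not constant. Take $u=f$. By \eqref{odeeq} and \eqref{logder}, $\deg\mu=-2/m$. So all the $\kappa_i$ have negative degree, and (P1) contradicts $\deg f=1$.

Assume now that $g$ is not constant. Then $k\geq1$, since $G$ is constant for $k=0$, and $\mu\neq0$ by \eqref{odeeq}. Take $u=g$, and put $d=\deg\mu$, $e=\deg f$. By \eqref{logder}, equation \eqref{odeeq} reads
\begin{equation}
\label{lead}
\bigl(md+2e+\text{terms of negative degree}\bigr)\,\frac\mu g=m+2 .
\end{equation}
In particular $d\geq1$.

If $d>1$, then $md+2e=0$, so $e<0$. The series $\kappa_1=\cdots=\kappa_m$ have degree $d-e$. The other $\kappa_i$ share one leading term, of degree $1-e$, and $0<1-e<d-e$. The monomials of highest degree in $\sigma_j(\kappa)$ are those containing as many of $\kappa_1,\ldots,\kappa_m$ as possible, and they all have the same leading term. Hence $\deg\sigma_j(\kappa)$ is strictly increasing for $0\leq j\leq n$. This gives $e=\deg\sigma_{k+1}(\kappa)>0$, a contradiction.

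So $d=1$. By \eqref{lead}, the leading coefficient $\theta$ of $\mu$ satisfies $\theta(m+2e)=m+2$, and is therefore real. All the $\kappa_i$ have degree $h=1-e$, and their leading coefficients form a non-zero multiple of
\[
y=(\underbrace{\theta,\ldots,\theta}_{m},1,\ldots,1).
\]
By (P1) we must have $h>0$, that is, $e<1$. If $e\geq0$, then $\theta>0$, so $\sigma_k(y)$ and $\sigma_{k+1}(y)$ are positive. Then (P2) gives $e=(k+1)h>kh=\deg g=1$, which is false.

It remains to consider $e<0$. In that case $h>1$, so $\deg f<(k+1)h$ and $\deg g<kh$. By (P2), $\sigma_k(y)=\sigma_{k+1}(y)=0$. This means that the derivative of order $n-k-1$ of the polynomial $(z+\theta)^m(z+1)^{n-m}$ has a multiple root at $z=0$. By Rolle's theorem, if a real polynomial has only real roots, then so does its derivative, and each multiple root of the derivative is a multiple root of the polynomial. Thus $z=0$ is a root of $(z+\theta)^m(z+1)^{n-m}$. This is impossible because $\theta\neq0$.
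\end{proof}

\begin{lemma}
\label{sa}
If $A$ is self-adjoint, then $f$ and $g$ are locally constant on $\Omega$.
\end{lemma}

\begin{proof}
By Corollary~\ref{kill}, it suffices to show that the $\lambda_i$ are locally constant. Suppose, say, that $\nabla\lambda_1\neq0$ at $p\in\Omega$, and write $\lambda=\lambda_1$, $m=m_1$ and $\kappa_1=(g-\lambda)/f$. By Lemma~\ref{eig}, $\nabla\lambda$ lies in $E_1$. So there is a section $X$ of $E_1$ near $p$ with $X(\lambda)=1$, and it satisfies $X(\lambda_j)=0$ for $j\neq1$. The field
\[
Y=SX-\kappa_1X=-\frac1f(T-\lambda I)X
\]
is again a section of $E_1$, and $Y(\lambda)=0$ because $(T-\lambda I)\nabla\lambda=0$. Thus $Y$ annihilates all the $\lambda_j$, and Corollary~\ref{kill} gives $Y(f)=0$. That is, $\g{S\nabla f}X=\kappa_1X(f)$. Since $U=W=0$, Lemma~\ref{eig} yields
\[
mX(\lambda)=\g VX=2\,\frac{g-\lambda}f\,X(f)-2X(g).
\]
With $\mu=g-\lambda$, this is \eqref{odeeq}. The Taylor series of $f$, $g$ and $\lambda$ along $X$ at $p$ therefore contradict Lemma~\ref{ode}.
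\end{proof}

\subsection{The case where $A$ is not self-adjoint}

Here we shall use the following consequence of $\nabla_XU=\gamma X$ and the symmetry of the Hessian. For smooth functions $u$ and $v$,
\begin{equation}
\label{par}
\nabla u=vU\quad\text{implies}\quad \nabla v\wedge U=0 .
\end{equation}

\begin{lemma}
\label{nsa}
If $A$ is not self-adjoint, then all the $s_j$, and hence $f$ and $g$, are locally constant on $\Omega$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{dense}, there is a non-empty connected open set $\cV\subset\Omega$ on which neither $U$ nor the gradient of some $s_j$ has a zero. We shall shrink $\cV$ several times, keeping it non-empty and connected.

\smallskip
\emph{Step 1. There are smooth functions $w$ and $\phi$ on $\cV$ such that}
\begin{equation}
\label{quasi}
W=-wU,\qquad SX=wX+\phi\g UXU .
\end{equation}
It is enough to prove the first equality. Indeed, \eqref{wedge} then says that the self-adjoint operator $S-wI$ takes values in $\R U$, which gives the second.

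If $n\geq3$, the exterior product of \eqref{wedge} with $U$ gives $X\wedge W\wedge U=0$ for all $X$. So $W\wedge U=0$, as required.

If $n=2$, then $SX\wedge U+X\wedge SU=s_1X\wedge U$, and \eqref{wedge} becomes $W=SU-s_1U$. Differentiating this with \eqref{UW} and the Codazzi equation, we get
\[
X(s_1)U=(\nabla_US)X+2\gamma SX-\gamma s_1X .
\]
The right-hand side is a self-adjoint operator applied to $X$, so $\nabla s_1\wedge U=0$. By the Cayley--Hamilton theorem $SW=-s_2U$. Hence $\nabla\gamma=-(c+\eps s_2)U$, and $\nabla s_2\wedge U=0$ by \eqref{par}. Consequently, a vector orthogonal to $U$ annihilates $f$, $g$ and the coefficients of the characteristic polynomial of $T$, and so it annihilates the $\lambda_i$. Each $\nabla\lambda_i$ is thus a multiple of $U$. These gradients cannot all vanish on $\cV$, since otherwise $f$ and $g$ would be constant by Corollary~\ref{kill}, and so would the principal curvatures. After shrinking $\cV$, Lemma~\ref{eig} shows that $U$ is an eigenvector of $T$, and hence of $S$. Then $W=SU-s_1U$ is a multiple of $U$.

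\smallskip
\emph{Step 2. Reduction to one variable.} Put
\[
\rho=\g UU,\qquad \delta=\phi\rho,\qquad \nu=w+\delta,\qquad \Theta=c+\eps w\nu .
\]
Then $SU=\nu U$, and $S$ has characteristic polynomial $(t-w)^{n-1}(t-\nu)$. From \eqref{UW} and \eqref{quasi},
\begin{equation}
\label{grads}
\nabla w=\gamma\phi U,\qquad \nabla\rho=2\gamma U,\qquad \nabla\gamma=-\Theta U .
\end{equation}
Suppose that $w$ is constant on $\cV$, so that $\gamma\phi=0$. On the open set where $\delta\neq0$ we then have $\gamma=0$, hence $\Theta=0$ and $\nu=-c\eps/w$. Elsewhere $\nu=w$. The continuous function $\nu$ takes at most two values, so it is constant. Then all the $s_j$ are constant, contrary to the choice of $\cV$.

Thus $w$ is not constant, and we may assume that $w$, $\gamma$ and $\phi$ have no zeros. Then $\nabla\rho\neq0$, and we may also assume that $\rho$, and with it $\delta$, has no zeros. Now $T$ has exactly two eigenvalues: $\ell=g-fw$ on $U^\perp$, and $g-f\nu$ on $\R U$. By \eqref{par} and \eqref{grads}, $\nabla\Theta$ and $\nabla w$ are multiples of $U$. So are, therefore, $\nabla\nu$, $\nabla f$ and $\nabla g$, and
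\[
V=2\nu\nabla f-2\nabla g+\delta U\in\R U .
\]
By Lemma~\ref{eig}, $\ell$ is constant and $\nabla(g-f\nu)=V$.

Since $U(w)=\gamma\delta\neq0$, we can use $w$ as a parameter on an integral curve of $U$. A prime will denote $d/dw$. Take the scalar product of $\nabla(g-f\nu)=V$ with $U$, and use $g'=f+wf'$ and $\nu'=1+\delta'$. This gives
\begin{equation}
\label{Psi}
\rho=\gamma\Psi,\qquad\text{where }\Psi=3g'-3\nu f'-f\nu'=2f-3\delta f'-f\delta' .
\end{equation}
The last two equations in \eqref{grads} become
\begin{equation}
\label{rho}
\delta\rho'=2\rho,\qquad \delta\gamma'=-\Theta\Psi .
\end{equation}
Differentiating $\rho=\gamma\Psi$ and using \eqref{rho}, we arrive at
\begin{equation}
\label{key}
\gamma\,(2\Psi-\delta\Psi')=-\Theta\Psi^2 .
\end{equation}

\smallskip
\emph{Step 3. Comparison of degrees.} Consider the polynomial $\xi(w)=\sum_{j=0}^ka_j\binom{n-1}jw^j$, which has degree $k$. Since $s_j=\binom njw^j+\binom{n-1}{j-1}w^{j-1}\delta$, we have
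\begin{equation}
\label{fg}
\eps f=nw\xi+\delta(w\xi)',\qquad -cg=n\xi+\delta\xi' .
\end{equation}
The relation $g-fw=\ell$ therefore reads
\begin{equation}
\label{delta}
\delta Q=-n(c+\eps w^2)\xi-\ell,\qquad\text{where } Q=(c+\eps w^2)\xi'+\eps w\xi .
\end{equation}
The leading term of $Q$ is that of $\eps(k+1)w\xi$. So $\delta$, $f$, $g$, $\Psi$ and $\Theta$ agree, on an interval, with rational functions of $w$. Writing dots for terms of lower degree, we have
\begin{equation}
\label{leaddelta}
\delta=-\frac n{k+1}\,w+\cdots .
\end{equation}
If $k\geq1$, then $-cg=\frac n{k+1}\xi+\cdots$ by \eqref{fg}, so $fw=g-\ell$ has degree $k$. If $k=0$, then $fw=g-\ell$ is a non-zero constant. In both cases $\deg f=k-1$, and \eqref{Psi} gives
\[
\Psi=\Bigl(2+\frac{n(3k-2)}{k+1}\Bigr)f+\cdots .
\]
The coefficient is positive for $k\geq1$, and it equals $2-2n\neq0$ for $k=0$. Thus $\deg\Psi=k-1$, and
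\[
2\Psi-\delta\Psi'=\Bigl(2+\frac{n(k-1)}{k+1}\Bigr)\Psi+(\text{terms of degree}<k-1).
\]
This function has degree at most $k-1$, and it is not identically zero if $k\geq1$.

Next consider $\Theta=c+\eps w(w+\delta)$. If $k\leq n-2$, which includes the case $k=0$, then $\deg\Theta=2$ by \eqref{leaddelta}. So for every $k$ at least one side of \eqref{key} is not identically zero, and hence neither is. In particular $\Theta\not\equiv0$. By \eqref{delta},
\[
\Theta Q=(c+\eps w^2)(Q-\eps nw\xi)-\eps\ell w .
\]
A non-zero polynomial of this form has degree at least $1$, so $\deg\Theta\geq-k$ in all cases.

By \eqref{Psi} and \eqref{key}, $\rho=-\Theta\Psi^3/(2\Psi-\delta\Psi')$ is a rational function of $w$, and
\[
\deg\rho\geq\deg\Theta+2(k-1)\geq
\begin{cases}
2k\geq0&\text{if } k\leq n-2,\\
k-2\geq-1&\text{if } k=n-1.
\end{cases}
\]
On the other hand, $\delta\rho'=2\rho$, together with \eqref{logder} and \eqref{leaddelta}, gives $\deg\rho=-2(k+1)/n$. This number is negative, and it equals $-2$ when $k=n-1$. We have reached a contradiction in both cases.
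\end{proof}

\section{Proof of Theorem~\ref{th2}}

By Section~\ref{examples}, each hypersurface in the list satisfies $\cL x=Ax$ with $A$ self-adjoint. For the converse, assume \eqref{main}. Lemmas~\ref{sa} and~\ref{nsa} show that $\nabla f=\nabla g=0$ on $\Omega$, and hence on $\{f\neq0\}$ by continuity. So $\nabla(f^2)=0$ on $M$, and $f$ is constant.

Suppose that $f=0$. Since $n\geq2$, at each point there is a non-zero tangent vector $X$ with $X(g)=0$, and \eqref{AX} gives $AX=gX$. The continuous function $g$ takes its values in the spectrum of $A$, so it is constant. This is case (1).

Suppose now that $f\neq0$, so that $g$ is constant too, and that $M$ is not totally umbilical. Let $\cU$ be the non-empty open set where $S$ is not a multiple of $I$. We claim that
\begin{equation}
\label{span}
\text{the vectors $x(p)$, $p\in\cU$, span $\R^{n+2}$.}
\end{equation}
Indeed, if $\g ax=0$ on $\cU$, then \eqref{hess} gives $a^\top=0$ and $\g aNS=0$ there, so $a=0$.

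Put $R=(A-gI)/f$. By \eqref{main} and \eqref{AX},
\[
N=Rx+b/f,\qquad RY=-SY\quad\text{for tangent } Y .
\]
Differentiate the second equation along $X$, and take the scalar product with $x$. By \eqref{GW}, we get
\[
\eps\g{RN}x\g{SX}Y-c\g{Rx}x\g XY=\g{SX}Y .
\]
On $\cU$ the operators $S$ and $I$ are linearly independent, so $\g{Rx}x=0$ there. Hence $\g bx=0$ on $\cU$, and $b=0$ by \eqref{span}. Therefore $N=Rx$ and $\g{Rx}x=0$ on all of $M$.

For tangent $X$, both $\g{Rx}X$ and $\g x{RX}$ vanish. Since $B=f(R-R^*)$, this means that $W=0$. On $\cU$, the second and third equations in \eqref{UW} give $\gamma=0$ and then $U=0$. By \eqref{dense}, $A$ and $R$ are self-adjoint.

As $R$ preserves the tangent spaces, it preserves the plane spanned by $N$ and $x$. Moreover $\g{RN}x=\g N{Rx}=\eps$. Thus
\[
RN=\tau N+c\eps x
\]
for some function $\tau$. The derivative of $RN$ along $X$ is $-RSX$, which is tangent, so $X(\tau)=0$ and $\tau$ is constant. Now $(R^2-\tau R-c\eps I)x=0$ on $M$, and \eqref{span} gives $R^2=\tau R+c\eps I$. Hence $M$ is an open piece of a quadric as in case (3). We have also shown that $b=0$ and $A$ is self-adjoint whenever (1) and (2) fail. \qed

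\section{Proof of Theorem~\ref{th1} and its corollaries}

The hypersurfaces in Theorem~\ref{th1} satisfy the condition by Section~\ref{examples}. Conversely, apply Theorem~\ref{th2} with $\cL=L_k$, noting that now $\eps=1$. Cases (1) and (2) are the same in both theorems. It remains to identify a hypersurface in case (3) of Theorem~\ref{th2} that is not totally umbilical.

By Example~\ref{ex3}, $R^2=\tau R+cI$, and $R=-S$ on tangent vectors. At a non-umbilical point $S$ is diagonalizable and is not a multiple of $I$. So $t^2-\tau t-c$ has two distinct real roots $r_1,r_2$, and each of them has a tangent eigenvector. The ambient vector space is the orthogonal sum of the corresponding eigenspaces $V_1,V_2$ of $R$. Write $x=y_1+y_2$ with $y_i\in V_i$. The equations
\[
\g{y_1}{y_1}+\g{y_2}{y_2}=c,\qquad r_1\g{y_1}{y_1}+r_2\g{y_2}{y_2}=0,
\]
together with $r_1r_2=-c\neq0$, show that both $\g{y_i}{y_i}$ are non-zero constants. Each $V_i$ contains $y_i$ and a non-zero tangent vector orthogonal to $y_i$, so $\dim V_i\geq2$. One of the two spaces, say $V_2$, is positive definite. The other is positive definite if $c=1$ and Lorentzian if $c=-1$. Set $\dim V_1=m+1$ and $\g{y_2}{y_2}=r^2$, so that $\g{y_1}{y_1}=c-r^2$. Then $M$ is an open piece of one of the products in Theorem~\ref{th1}. \qed

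\begin{proof}[Proof of Corollary~\ref{co1}]
Geodesic spheres satisfy the condition by Example~\ref{ex2}. Conversely, take a point of $M$ at maximal distance from the centre of the hemisphere, or from any fixed point of $\Hy^{n+1}$. Comparison with the geodesic sphere through that point shows that the principal curvatures there are non-zero and have the same sign. So case (1) of Theorem~\ref{th1} does not occur. In the other cases the compact manifold $M$ covers the corresponding complete connected model. The products in $\Hy^{n+1}$ are not compact, and those in $\Sp^{n+1}$ contain antipodal points. The model is therefore a compact totally umbilical hypersurface, that is, a geodesic sphere. The covering is trivial because $n\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co2}]
In case (1) of Theorem~\ref{th1}, with $n=2$ and $k=1$, the principal curvatures are the constants $0$ and $2H_1$. If they were distinct, the Codazzi equation would make the principal directions parallel, and the surface would be flat. But its Gaussian curvature is $c+H_2=c\neq0$. Hence the surface is totally geodesic.
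\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} L. J. Al\'{\i}as, A. Ferr\'andez and P. Lucas, \emph{Hypersurfaces in space forms satisfying the condition $\Delta x=Ax+B$}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1793--1801.

\bibitem{AG} L. J. Al\'{\i}as and N. G\"urb\"uz, \emph{An extension of Takahashi theorem for the linearized operators of the higher order mean curvatures}, Geom. Dedicata \textbf{121} (2006), 113--127.

\bibitem{AK} L. J. Al\'{\i}as and S. M. B. Kashani, \emph{Hypersurfaces in space forms satisfying the condition $L_kx=Ax+b$}, Taiwanese J. Math. \textbf{14} (2010), 1957--1977; arXiv:0908.3595.

\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, \emph{Nijenhuis geometry}, Adv. Math. \textbf{394} (2022), 108001; arXiv:1903.04603.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

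\bibitem{LR1} P. Lucas and H. F. Ram\'{\i}rez-Ospina, \emph{Hypersurfaces in non-flat Lorentzian space forms satisfying $L_k\psi=A\psi+b$}, Taiwanese J. Math. \textbf{16} (2012), 1173--1203.

\bibitem{LR2} P. Lucas and H. F. Ram\'{\i}rez-Ospina, \emph{Hypersurfaces in non-flat pseudo-Riemannian space forms satisfying a linear condition in the linearized operator of a higher order mean curvature}, Taiwanese J. Math. \textbf{17} (2013), 15--45.

\bibitem{Re} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{Ta} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\bibitem{Wa} R. J. Walker, \emph{Algebraic Curves}, Princeton University Press, Princeton, 1950.

\bibitem{YL} B. Yang and X. Liu, \emph{Hypersurfaces satisfying $L_rx=Rx$ in sphere $\Sp^{n+1}$ or hyperbolic space $\Hy^{n+1}$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{119} (2009), 487--499.

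\end{thebibliography}

\end{document}
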